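\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,pifont}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{teo}{Theorem}[section]
\newtheorem{lemm}[teo]{Lemma}
\theoremstyle{definition}
\newtheorem{deff}[teo]{Definition}
\newtheorem{nota}[teo]{Notation}
\newtheorem{rema}[teo]{Remark}
\newtheorem{exam}[teo]{Example}

\DeclareMathOperator{\lh}{\mathsf{length}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\tree}{{}^{<\omega}\omega}
\newcommand{\uph}{{\upharpoonright}}
\newcommand{\cat}{{}^{\frown}}
\newcommand{\cont}{\mathfrak{c}}

\title{A short proof that Lusin $\pi$-bases\\ are not preserved by squares\footnote{2020 Mathematics Subject Classification: Primary 54E99; Secondary 54B10, 54H05. Keywords: Lusin pi-base, Lusin scheme, the Baire space, Baire category, product of topological spaces}}
\author{Claude}
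\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Using compactness and Baire category, we give a short proof of Patrakeev's theorem that a space may have a Lusin $\pi$-base while its square has none.
\end{abstract}

\section{Introduction}

Lusin $\pi$-bases, see Definition~\ref{def.base}, were defined by Patrakeev in~\cite{P1}. He showed in~\cite{P3} that the existence of such a base need not pass from a space $X$ to $X^2$. We give a simpler proof of this result, see Theorem~\ref{teo}. Our space $X$ is Hausdorff, zero-dimensional, and first-countable.

On the positive side, the Baire space, the Sorgenfrey line, and their finite and countable powers all have Lusin $\pi$-bases~\cite{P1,P2}. Patrakeev and Smolin introduced the wider class of $\pi$-spaces and proved that it is closed under finite products and that its second-countable members have Lusin $\pi$-bases~\cite[Remark~7, Corollary~10, Theorem~12]{PS1}. So $X$ cannot be made second-countable.

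The general plan of our proof is that of~\cite{P3}: refine the Baire space by attaching a set of levels to each point, and defeat each potential Lusin $\pi$-base of the square at one pair of points, whose levels are chosen alternately. The form of our subbase and the enumeration of schemes by their interiors appear in~\cite[Section~4]{PS2}, where a $\pi$-space is built that is not a continuous open image of a space with a Lusin $\pi$-base.

What is new is the way a single scheme is defeated. In~\cite{P3} this is done by building a strategy in a game, producing continuum many plays that follow it, and analysing each play by means of the lexicographic order. We need no game and no order. We replace all the tails of a member of the scheme by one point of a compactification. Along a generic branch these points form a convergent sequence, and it remains only to find an infinite rectangle in $\omega\times\omega$ that misses a set with finite rows and columns. No result of the papers cited above is used in the proof.

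\section{Notation and terminology}

We work in ZFC. A \emph{$\pi$-base} for a space is a family of nonempty open sets such that every nonempty open set contains one of them.

\begin{nota}\mbox{}
\begin{itemize}
\item[\ding{46}] $\cont$ is the cardinality of the continuum;
\item[\ding{46}] $\tree$ is the set of finite sequences of natural numbers, and $a\cat j$ is the sequence $a$ followed by $j$;
\item[\ding{46}] $\K$ is the compact space $(\omega+1)^\omega$, where $\omega+1$ has the order topology;
\item[\ding{46}] $\N$ is the Baire space $\omega^\omega$, regarded as a subspace of $\K$;
\item[\ding{46}] $K_a:=\{x\in\K: x\text{ extends }a\}$ and $S_a:=K_a\cap\N$ for $a\in\tree$.
\end{itemize}
\end{nota}

The sets $S_a$ form a base for $\N$. Each $K_a$ is clopen in $\K$, because natural numbers are isolated in $\omega+1$.

\begin{deff}\label{def.base}\mbox{}
\begin{itemize}
\item[\ding{46}] A \textbf{Lusin scheme} is an indexed family of sets $L=\langle L_a\rangle_{a\in\tree}$ in which, for every $a$,
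  \begin{itemize}
  \item[(L0)] the sets $L_{a\cat j}$, $j\in\omega$, are subsets of $L_a$, and
  \item[(L1)] they are pairwise disjoint.
  \end{itemize}
\item[\ding{46}] The \textbf{tails} of $L_a$ are the sets $\bigcup_{j\geqslant k}L_{a\cat j}$, $k\in\omega$.
\item[\ding{46}] A Lusin scheme $L$ is a \textbf{Lusin $\pi$-base} for a space $X$ iff
  \begin{itemize}
  \item[(L2)] $L_{\langle\rangle}=X$;
  \item[(L3)] $L_a=\bigcup_{j\in\omega}L_{a\cat j}$ for every $a$;
  \item[(L4)] $\bigcap_{k\in\omega}L_{f\uph k}$ has exactly one point for every $f\colon\omega\to\omega$;
  \item[(L5)] all $L_a$ are open in $X$;
  \item[(L6)] whenever $U$ is a neighbourhood of a point $p\in X$, some $L_a$ contains $p$ and has a tail contained in $U$.
  \end{itemize}
\end{itemize}
\end{deff}

\begin{rema}\label{rem.scheme}\mbox{}
\begin{itemize}
\item[(1)] In a Lusin scheme, $L_a\cap L_b=\varnothing$ for distinct $a,b$ of the same length, by (L0) and (L1).
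\item[(2)] The members of a Lusin $\pi$-base form a $\pi$-base, by (L4)--(L6).\hfill$\qed$
\end{itemize}
\end{rema}

\section{Construction of a space $X_\M$}

This section assigns a space $X_\M$ with a Lusin $\pi$-base to every family $\M=\langle M_p\rangle_{p\in\N}$ of infinite subsets of $\omega$. The family $\M$ will be specified in Section~\ref{sect.square}.

\begin{nota}
Suppose that $p\in\N$, $n\in\omega$, and $A\subseteq\omega$. Then
\begin{itemize}
\item[\ding{46}] $R_n(p):=K_{p\uph n}\setminus K_{p\uph(n+1)}$;
\item[\ding{46}] $U(p,A):=\{p\}\cup\bigcup_{n\in A}\big(R_n(p)\cap\N\big)$.
\end{itemize}
\end{nota}

\begin{rema}\label{rem.rings}
The set $R_n(p)$ consists of the points of $\K$ that first differ from $p$ at coordinate $n$. The sets $R_n(p)$, $n\in\omega$, are clopen in $\K$ and partition $\K\setminus\{p\}$. Hence $U(p,A)$ is closed in $\N$, and $U(p,A)\setminus\{p\}$ is open in $\N$.\hfill$\qed$
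\end{rema}

\begin{exam}\label{example}
Let $X_\M$ be the set $\N$ with the topology generated by all the sets $S_a$ and $U(p,M_p)$. Then:
\begin{itemize}
\item[(F1)] $X_\M$ is Hausdorff, zero-dimensional, and first-countable;
\item[(F2)] $\langle S_a\rangle_{a\in\tree}$ is a Lusin $\pi$-base for $X_\M$.
\end{itemize}
\end{exam}

\begin{proof}
By Remark~\ref{rem.rings}, a subbasic set that contains $p$ either equals $U(p,M_p)$ or is a neighbourhood of $p$ in $\N$. So the sets $U(p,M_p)\cap S_{p\uph k}$, $k\in\omega$, form a base at $p$. They are closed in $\N$, whose topology is coarser than that of $X_\M$, and (F1) follows.

In (F2) only (L6) needs checking. Given $k$, take $n\in M_p$ with $n\geqslant k$. Then $U(p,M_p)\cap S_{p\uph k}$ contains the tail $\bigcup_{j>p(n)}S_{(p\uph n)\cat j}$ of $S_{p\uph n}$.
\end{proof}

\section{Construction of a space $X_\M$ whose square\\ has no Lusin $\pi$-base}\label{sect.square}

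We choose $\M$ in Lemma~\ref{lem.main}, which yields Theorem~\ref{teo}. The choice rests on Lemma~\ref{lem.key}, and that lemma uses Lemma~\ref{lem.category}, a special case of the Kuratowski--Ulam argument. Both are proved in Section~\ref{sect.proofs}.

\begin{lemm}\label{lem.category}
Suppose that $W_0,W_1,\ldots$ are dense open subsets of $\N^2$, $T\subseteq\N$, and $|T|<\cont$. Then there are distinct $p,q\in\N\setminus T$ with $\langle p,q\rangle\in\bigcap_{n\in\omega}W_n$.
\end{lemm}

\begin{nota}
A \textbf{frame} is a Lusin scheme whose members form a $\pi$-base for $\N^2$.
\end{nota}

\begin{lemm}\label{lem.key}
Suppose that $V$ is a frame, $T\subseteq\N$, and $|T|<\cont$. Then there are distinct $p,q\in\N\setminus T$ and infinite $A,B\subseteq\omega$ such that
\begin{itemize}
\item[\textup{(\ding{72})}] for every $k\in\omega$ there is $a_k\in\tree$ of length $k$ such that $\langle p,q\rangle\in V_{a_k}$ and no tail of $V_{a_k}$ is contained in $U(p,A)\times U(q,B)$.
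\end{itemize}
\end{lemm}

\begin{lemm}\label{lem.main}
For some family $\M$, the square of $X_\M$ has no Lusin $\pi$-base.
\end{lemm}

\begin{proof}
The space $\N^2$ has $\cont$ open sets, so there are at most $\cont$ frames. Well-order the frames so that each has fewer than $\cont$ predecessors. Apply Lemma~\ref{lem.key} to each frame in turn, with $T$ the set of points chosen for its predecessors. For the resulting $p,q,A,B$, put $M_p:=A$ and $M_q:=B$; no point is chosen twice, so these assignments do not conflict. Put $M_p:=\omega$ at all remaining points, and let $X:=X_\M$.

Suppose that $L$ is a Lusin $\pi$-base for $X^2$, and let $V_a$ be the interior of $L_a$ in $\N^2$. Then $V=\langle V_a\rangle_{a\in\tree}$ is a Lusin scheme. By (F2) and Remark~\ref{rem.scheme}(2), each $L_a$ contains a rectangle $S_s\times S_t$, and each such rectangle contains some $L_a$. So all $V_a$ are nonempty, and $V$ is a frame.

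Let $p,q,A,B$ be the objects chosen for $V$. The set $U(p,A)\times U(q,B)$ is a neighbourhood of $\langle p,q\rangle$ in $X^2$, so by (L6) it contains a tail of some $L_a$ with $\langle p,q\rangle\in L_a$. Therefore it contains a tail of $V_a$. Let $k:=\lh(a)$. By (\ding{72}) we have $\langle p,q\rangle\in V_{a_k}\subseteq L_{a_k}$, so $a=a_k$ by Remark~\ref{rem.scheme}(1). This contradicts (\ding{72}).
\end{proof}

Lemma~\ref{lem.main} and Example~\ref{example} together give the following.

\begin{teo}\label{teo}
Some first-countable zero-dimensional Hausdorff space $X$ has a Lusin $\pi$-base, although $X^2$ has none.\hfill$\qed$
\end{teo}

\section{Proofs of Lemmas}\label{sect.proofs}

\begin{proof}[\textbf{\textup{Proof of Lemma~\ref{lem.category}}}]
We use twice the standard fact that an intersection of countably many dense open subsets of $\N$ has cardinality $\cont$. (By the Baire category theorem it is a dense $G_\delta$, hence a nonempty Polish space without isolated points; see~\cite{kech}.)

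For $n\in\omega$ and $t\in\tree$, the projection of $W_n\cap(\N\times S_t)$ to the first factor is open and dense in $\N$. Take $p\notin T$ that lies in all these projections. Then each section $\{q:\langle p,q\rangle\in W_n\}$ is open and meets every $S_t$, so it is dense. Take $q\notin T\cup\{p\}$ that lies in all these sections.
\end{proof}

\begin{proof}[\textbf{\textup{Proof of Lemma~\ref{lem.key}}}]
For each $a\in\tree$, the tails of $V_a$ form a decreasing sequence of nonempty subsets of the compact space $\K^2$. So there is a point $\langle x_a,y_a\rangle\in\K^2$ that lies in the closure of every tail of $V_a$.

\emph{The points $p$ and $q$.} Let $W_n$ be the union of all $V_a$ such that $\lh(a)\geqslant n$ and $V_a\subseteq S_s\times S_t$ for some $s,t$ of length $n$. This set is open, and it is dense in $\N^2$ because $V$ is a frame and each $V_a$ contains members of $V$ with arbitrarily long indices. By Lemma~\ref{lem.category}, there is $\langle p,q\rangle\in\bigcap_{n}W_n$ such that $p\neq q$ and neither $p$ nor $q$ belongs to
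\[
T\cup\{x_a:a\in\tree\}\cup\{y_a:a\in\tree\}.
\]
By (L0) and Remark~\ref{rem.scheme}(1), for each $k$ there is a unique $a_k$ of length $k$ with $\langle p,q\rangle\in V_{a_k}$, and the sets $V_{a_k}$ decrease. Since $x_{a_k}\neq p$ and $y_{a_k}\neq q$, there are $m_k,n_k\in\omega$ such that
\[
\langle x_{a_k},y_{a_k}\rangle\in R_{m_k}(p)\times R_{n_k}(q).
\]
Given $n$, we have $\langle p,q\rangle\in W_n$, so for all large $k$ the closed set $K_{p\uph n}\times K_{q\uph n}$ contains $V_{a_k}$, and hence contains $\langle x_{a_k},y_{a_k}\rangle$. Thus $m_k\to\infty$ and $n_k\to\infty$.

\emph{The sets $A$ and $B$.} It follows that every row and every column of the set $E:=\{\langle m_k,n_k\rangle:k\in\omega\}$ is finite. Starting from empty sets, add new numbers alternately to $A$ and to $B$, keeping $A\times B$ disjoint from $E$. At each step only finitely many numbers are forbidden, so we obtain infinite sets $A,B$ with $(A\times B)\cap E=\varnothing$.

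\emph{Property \textup{(\ding{72})}.} Fix $k$. The open set $R_{m_k}(p)\times R_{n_k}(q)$ contains $\langle x_{a_k},y_{a_k}\rangle$, so it meets every tail of $V_{a_k}$. It is disjoint from $U(p,A)\times U(q,B)$, because $m_k\notin A$ or $n_k\notin B$. So no tail of $V_{a_k}$ is contained in $U(p,A)\times U(q,B)$.
\end{proof}

\end{document}
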